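\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Anchored expansion and the sharp bound on speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{again}[1]{\par\medskip\noindent{\bf Theorem #1.}\ \itshape}{\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aec}{\mathbf{i}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest lim inf speed of the random walk on a weighted
graph of bounded geometry with anchored expansion constant $i$ and
exponential growth rate $g$. It equals $i\log\frac{1+i}{1-i}\big/\log g$.
This replaces the seventh power of $i$ in a theorem of Vir\'ag (2000) by
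the second. The bound remains valid if the degrees at distance $r$ are
$o(\sqrt r/(\log\log r)^{3/2})$, and this order of growth is the exact
threshold for positive speed. The corresponding bounds on the mean
distance, the lim sup speed and the entropy need no assumption on degrees.
\end{abstract}

\section{Introduction}

Thomassen (1992) showed that an isoperimetric inequality can force
transience even when it is only required of connected sets containing a
given vertex. Benjamini, Lyons and Schramm (1999) named the linear case
anchored expansion, and conjectured that for bounded degrees it makes the
random walk escape at a linear rate. Vir\'ag (2000) proved their
conjecture. This paper finds the optimal rate, and the extent to which
the degrees may be unbounded.

Let $G=(V,w)$ be an infinite, connected, locally finite graph with
positive edge weights $w(x,y)=w(y,x)$. A vertex has {\bf weight}
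$w(x)=\sum_y w(x,y)$. A vertex set $S$ has {\bf volume}
$|S|=\sum_{x\in S}w(x)$, and $|\partial S|$ is the total weight of the
edges leaving $S$. The {\bf Cheeger constant} is the infimum of
$|\partial S|/|S|$ over finite nonempty $S$. The {\bf anchored expansion
constant} $\aec(G)$ is the supremum of those $i$ for which each vertex
belongs to only finitely many finite connected sets with
$|\partial S|<i|S|$. Unlike the Cheeger constant, it is positive for
many random graphs, such as infinite supercritical Galton--Watson trees
(Chen and Peres (2004)).

Start the random walk $\{X_n\}$ at a vertex $o$, write $|x|$ for the
graph distance from $o$ to $x$, and let $B_r=\{x:|x|\le r\}$. The graph
has {\bf $w_0$-bounded geometry} if its edge weights are at least $1$ and
its vertex weights are at most $w_0$. For such graphs, Vir\'ag's theorem
states that
\begin{equation}\label{virag}
 \liminf |X_n|/n\ \ge\ c\,\aec(G)^7w_0^{-3}\qquad\text{a.s.}
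\end{equation}
with an absolute constant $c>0$. To state our result, define the
{\bf growth rate} $g$ and the maximal weight $D(r)$ by
\[
 g=\limsup_{r\to\infty}|B_r|^{1/r},\qquad D(r)=\max_{x\in B_r}w(x),
\]
and put
\[
 h(i)=i\log\frac{1+i}{1-i},\qquad
 \phi(r)=\frac{\sqrt r}{(\log\log r)^{3/2}},
\]
with $h(1)=\infty$. We will see that $g\ge(1+\aec(G))/(1-\aec(G))$ always
holds.

\def\mainth{Let $G$ have edge weights at least $1$, $\aec(G)>0$ and
$g<\infty$.
\begin{itemize}
\item[(i)] If $D(r)=o(\phi(r))$, then
\[
 \liminf_{n\to\infty}\frac{|X_n|}{n}\ \ge\ \frac{h(\aec(G))}{\log g}
 \qquad\text{a.s.}
\]
\item[(ii)] If $D(r)=O(\phi(r))$, then there is a constant $\delta>0$ so
that $\liminf|X_n|/n\ge\delta$ a.s.
\end{itemize}}
\begin{thm}\label{main}\mainth\end{thm}

Under $w_0$-bounded geometry we have $g\le w_0-1$. Since $h(i)\ge 2i^2$,
the right side of (\ref{virag}) can therefore be replaced by
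$2\aec(G)^2/\log(w_0-1)$. Regular trees give equality in (i). The next
theorem shows that the constant is optimal for all possible values of the
parameters, and that the condition on $D(r)$ is optimal as well.

\begin{thm}\label{sharp}
(i) For every $i\in(0,1)$ and $g\ge(1+i)/(1-i)$ there is a graph with
$4(1+g)$-bounded geometry, $\aec(G)=i$ and growth rate $g$, on which
$|X_n|/n\to h(i)/\log g$ with positive probability.

(ii) Among simple unweighted graphs with $\aec(G)\ge1/15$ and
$g=\sqrt2$, there is for every $\eps>0$ one with $D(r)=O(\phi(r))$ and
$\liminf|X_n|/n\le\eps$ a.s. For every function $\omega(r)\to\infty$
there is one with $D(r)\le\omega(r)\phi(r)$ for large $r$ and
$\liminf|X_n|/n=0$ a.s.
\end{thm}

In particular, for $\aec(G)\le1/2$ and $w_0\ge16$ the best possible right
side in (\ref{virag}) is of order $\aec(G)^2/\log w_0$. The lower bound
on the edge weights cannot be removed from Theorem \ref{main}, by Example
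5.1 of Vir\'ag (2000). The failure in that example and in ours is caused
by exceptional times, as the following result shows. Let
\[
 H_n=-\ev\log\frac{p^n(o,X_n)}{w(X_n)}
\]
be the {\bf entropy} of $X_n$ relative to the measure $w$.

\def\genth{Let $G$ have arbitrary weights and $\aec(G)>0$. Then
$\liminf H_n/n\ge h(\aec(G))$. If $g<\infty$, then also
\[
 \liminf_{n\to\infty}\frac{\ev|X_n|}{n}\ge\frac{h(\aec(G))}{\log g}
 \qquad\text{and}\qquad
 \limsup_{n\to\infty}\frac{|X_n|}{n}\ge\frac{h(\aec(G))}{\log g}
 \quad\text{a.s.}
\]}
\begin{thm}\label{general}\genth\end{thm}

Several earlier results point toward these bounds. If the Cheeger
constant is $i$, the spectral argument in Section 4 of Vir\'ag (2000)
gives speed at least $-\log(1-i^2)/\log g$. This is strictly smaller than
$h(i)/\log g$, by a factor tending to $2$ as $i\to0$. For Cayley graphs,
our bounds follow from Cheeger's inequality and the sharp inequality
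between entropy and spectral radius of Gou\"ezel, Math\'eus and
Maucourant (2015), where the function $h$ already appears. Delmotte and
Rau (2015) used level sets of the Green function to show that an anchored
inequality with constant $i$ bounds the expected time spent in a set $A$
by order $i^{-2}\log|A|$. They deduced that, for bounded degrees, the lim
sup speed is positive.

For unbounded degrees, positive speed has been proved by exploiting the
randomness of the graph. Angel, Nachmias and Ray (2016) treat hyperbolic
half planar triangulations. Benjamini, Paquette and Pfeffer (2018) treat
stationary random graphs with anchored expansion and at most exponential
growth. Both papers note that some hypothesis on the degrees is needed in
general. In the stationary setting $\lim|X_n|/n$ exists, so Theorem
\ref{general} gives an explicit lower bound for it. Heydenreich, M\"uller
and Terveer (2026) describe recent progress on the related problem of
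return probabilities.

Our proof keeps Vir\'ag's picture of finite islands in a nonamenable
ocean, together with his use of the induced walk on the ocean and of
territories around islands. The islands, however, are constructed
differently. Section \ref{geometry} obtains them from a variational
problem which also produces a flow. Section \ref{walk} shows that moving
along this flow creates entropy, and that large islands cause little
delay. This yields Proposition \ref{key}, which for bounded geometry says
that $\pr(X_n\in A)\le Ce^{-cn^{1/3}}$ whenever $|A|\le e^{an}$, for any
fixed $a<h(\aec(G))$. When $A$ is a single vertex this is Vir\'ag's heat
kernel bound, without his explicit constant. Theorems \ref{main} and
\ref{sharp} are proved in Section \ref{speed}, and Theorem \ref{general}
in Section \ref{arbitrary}.

\section{Notation}

Loops are allowed, and $w(x,y)=0$ if $x$ and $y$ are not adjacent. The
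walk has transition probabilities $p(x,y)=w(x,y)/w(x)$, and
$Pf(x)=\sum_yp(x,y)f(y)$. We write $\pr_x,\ev_x$ for the walk started at
$x$, and omit the subscript if $x=o$. Inner products and norms are those
of $L^2$ with respect to the measure $w$, so that $\|\one_S\|^2=|S|$.

Following Vir\'ag, for a finite set $S$ we write
$\Delta_iS=i|S|-|\partial S|$, and call $S$ {\bf $i$-isolated} if
$\Delta_iS>0$. When edge weights are at least $1$, the constant $\aec(G)$
is the lim inf of $|\partial S|/|S|$ over finite connected sets
$S\ni o$ as $|S|\to\infty$. Indeed, joining $S$ to a fixed vertex by a
fixed path changes its volume and boundary by bounded amounts.

We use two classical inequalities; see Chapters 6 and 13 of Lyons and
Peres (2016). On a weighted graph with Cheeger constant at least $i$,
\begin{equation}\label{cheeger}
 \|P\|\le(1-i^2)^{1/2}
\end{equation}
(Mohar (1988)). On every weighted graph,
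\begin{equation}\label{carne}
 p^n(x,y)\le2\big(w(y)/w(x)\big)^{1/2}\exp\big(-\dist(x,y)^2/(2n)\big)
\end{equation}
(Carne (1985), Varopoulos (1985)). We also use Azuma's inequality: a
martingale started at $0$ with increments bounded by $L$ exceeds $\eps n$
at time $n$ with probability at most $\exp(-\eps^2n/(2L^2))$.

The positive constants $c,C$ may change from line to line. They may depend
on $G$, $o$ and fixed parameters such as $i$ and $\eps$, but not on the
quantities $n$, $D$, $\kappa$ and $A$ below.

\section{Flows in graphs with anchored expansion}\label{geometry}

Throughout this section $0<i<\aec(G)$, and the weights are arbitrary.

We first check the restriction on $g$. Let $E_r$ be the total weight of
the edges joining $\{|x|=k\}$ to $\{|x|=k+1\}$, summed over $k\le r$. Then
$|\partial B_r|=E_r-E_{r-1}$ and $|B_r|\ge E_r+E_{r-1}$. Large balls are
not $i$-isolated, so $(1-i)E_r\ge(1+i)E_{r-1}$ for large $r$. Hence
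$g\ge(1+i)/(1-i)$.

By the max-flow min-cut theorem, a graph with Cheeger constant $i$ carries
a flow which is bounded by the edge weights and has divergence $iw$
(Benjamini, Lyons and Schramm (1999); Section 6.1 of Lyons and Peres
(2016)). Under anchored expansion such a flow need not exist. We show that
the defect can be repaired by the gradient of a function whose support has
finite components. The functional in the proof is a discrete form of the
one that Mosolov and Miasnikov (1965) used for viscoplastic fluids.

\begin{pro}\label{flow}
There are a function $u:V\to[0,\infty)$ and an antisymmetric function
$s:V\times V\to[-1,1]$ so that, with $b(x)=\sum_yp(x,y)s(x,y)$, the
following hold.
\begin{itemize}
\item[(a)] If $u(x)>u(y)$, then $s(x,y)=1$.
\item[(b)] $b+u-Pu\ge i$ on $V$, with equality wherever $u>0$.
\item[(c)] Each connected component $S$ of $\{u>0\}$ is finite and
$i$-isolated, and $w(x,y)\,|u(x)-u(y)|\le|S|$ for every edge $(x,y)$ with
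$x\in S$.
\end{itemize}
\end{pro}

\begin{proof}
We begin by showing that (c) follows from (a), the equality in (b), and
the finiteness of the components of $\{u>0\}$. Let $r\ge0$, and let $S'$
be a component of $\{u>r\}$. Multiply the equality in (b) by $w(x)$ and
sum over $x\in S'$. The edges inside $S'$ cancel by antisymmetry. On an
edge from $x\in S'$ to $y\notin S'$ we have $u(x)>u(y)$, and so
$s(x,y)=1$. Therefore
\begin{equation}\label{level}
 \Delta_iS'=\sum_{x\in S',\,y\notin S'}w(x,y)\big(u(x)-u(y)\big),
\end{equation}
and every boundary edge contributes a positive term. Taking $r=0$ shows
that the components $S$ of $\{u>0\}$ are $i$-isolated. Now consider an
edge $(x,y)$ meeting $S$, with $u(x)>u(y)$. Then $x\in S$. Taking $r=u(y)$
and $S'\ni x$ in (\ref{level}) gives
$w(x,y)(u(x)-u(y))\le i|S'|\le|S|$. This proves (c).

Next, fix a finite set $W$ and $\eps>0$. Among nonnegative functions $u$
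vanishing outside $W$, minimize
\[
 \sum_{\{x,y\}}w(x,y)\,\Phi_\eps\big(u(x)-u(y)\big)-i\sum_xw(x)u(x),
 \qquad \Phi_\eps(z)=\frac{z^2}2+\sqrt{z^2+\eps^2}-\eps,
\]
where the first sum runs over edges. The functional vanishes at $u=0$. Its
first sum dominates a quadratic form that does not depend on $\eps$, and
this form is positive definite because $G$ is infinite and connected. So
minimizers exist and are bounded uniformly in $\eps$. For a minimizer $u$
put
\[
 s(x,y)=\frac{u(x)-u(y)}{\sqrt{(u(x)-u(y))^2+\eps^2}}.
\]
The partial derivative of the functional with respect to $u(x)$ is
$w(x)(b+u-Pu-i)(x)$, so (b) holds on $W$. Letting $\eps\to0$ along a
subsequence, we obtain a pair $(u_W,s_W)$ which satisfies (a), and
satisfies (b) on $W$. Since $u_W$ vanishes outside $W$, the first
paragraph shows that it also satisfies (c).

Let $U(x)$ be the union of all finite connected $i$-isolated sets
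containing $x$. It is finite because $i<\aec(G)$. If $u_W(x)>0$, then the
component of $x$ in $\{u_W>0\}$ lies in $U(x)$. Summing the gradient bound
in (c) along a self-avoiding path that leaves this component, we get
\[
 u_W(x)\le|U(x)|\sum_{e\text{ meets }U(x)}w(e)^{-1}.
\]
This bound does not depend on $W$. So along some sequence $W\uparrow V$,
the pairs $(u_W,s_W)$ converge pointwise to a pair $(u,s)$. Properties (a)
and (b) pass to the limit by local finiteness. If $u>0$ on a finite
connected set containing $x$, then so is $u_W$ for large $W$, and the set
lies in $U(x)$. Thus $\{u>0\}$ has finite components, and (c) follows from
the first paragraph.
\end{proof}

Fix such a pair $(u,s)$. We call the components of $\{u>0\}$
{\bf islands}, and $O=\{u=0\}$ the {\bf ocean}. Distinct islands are not
adjacent, and each is finite, so the walk visits $O$ infinitely often. Its
successive positions in $O$ form the {\bf induced chain}, whose kernel we
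denote by $Q$. Put $\rho=(1-i^2)^{1/2}$.

\begin{lem}\label{ocean}
On $L^2(O,w)$ we have $\|Q\|\le\rho$. In particular, the walk on $G$ is
transient.
\end{lem}

\begin{proof}
Let $F\subset O$ be finite. Multiplying (b) by $w(x)$ and summing over $F$
gives
\[
 i|F|\le\sum_{x\in F,\,y\notin F}w(x,y)\big(s(x,y)-u(y)\big)
 \le\sum_{x\in F,\,y\in O\setminus F}w(x,y),
\]
because $s(x,y)=-1$ when $x\in O$ and $y\notin O$. Reversing paths shows
that $w(x)Q(x,y)$ is symmetric, and clearly $w(x)Q(x,y)\ge w(x,y)$. Hence
the induced chain is the walk on a weighted graph with vertex weights $w$
and Cheeger constant at least $i$. Apply (\ref{cheeger}).
\end{proof}

Choose $\eta>0$ with $i+\eta<\aec(G)$, and $K\ge0$ so that
$\Delta_{i+\eta}T\le K$ for all finite connected $T\ni o$. The {\bf cost}
of a path is the sum of the weights of its ocean vertices, counted with
multiplicity and including the endpoints. The {\bf territory} of an island
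$S$ is the set of vertices that can be joined to $S$ by a path of cost at
most $\eta|S|/2$. Territories may overlap. The next lemma, a variant of
the bridge argument in Lemma 3.5 of Vir\'ag (2000), is all that we need to
know about them.

\begin{lem}\label{territory}
Let $T\ni o$ be finite and connected. The islands whose territories meet
$T$ have total volume at most $2(|T|+K)/\eta$.
\end{lem}

\begin{proof}
Take finitely many such islands, of total volume $M$. Join each of them,
say $S$, to $T$ by a path of cost at most $\eta|S|/2$. Let $T'$ be the
union of $T$, these paths, and all islands met by $T$ or by the paths. It
is finite and connected. Write $T_1=T'\setminus O$ and $T_2=T'\cap O$.
Then $|T_1|\ge M$ and $|T_2|\le|T|+\eta M/2$. Since $T_1$ is a union of
islands,
\[
 (i+\eta)|T_1|-K\le|\partial T'|\le|\partial T_1|+|\partial T_2|
 \le i|T_1|+|T_2|.
\]
Thus $\eta M\le|T|+\eta M/2+K$.
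\end{proof}

\section{Random walk, flows and islands}\label{walk}

We keep the notation of the previous section. Put
$t=\log\frac{1+i}{1-i}$, so that $h(i)=it$ and $\cosh t=1+i\sinh t$.
Define
\[
 Y_n=t\sum_{k=0}^{n-1}s(X_k,X_{k+1})+\sinh t\sum_{k=1}^{n}\big(b(X_k)-i\big).
\]
The first lemma says that paths on which $Y_n$ is large must spread over a
large volume. Its proof compares the walk with its time reversal, in the
spirit of Lyons and Zheng (1988) and of Peyre's (2008) approach to
(\ref{carne}).

\begin{lem}\label{reverse}
For arbitrary weights and every function $f\ge0$ on $V$,
\[
 \ev\big[e^{Y_n}f(X_n)\big]\le w(o)^{-1}\sum_yf(y)w(y).
\]
\end{lem}

\begin{proof}
By convexity, $e^{-tz}\le\cosh t-z\sinh t$ for $|z|\le1$. Hence for every
$x$,
\[
 \sum_yp(x,y)e^{-ts(x,y)}\le1-(b(x)-i)\sinh t\le e^{-(b(x)-i)\sinh t}.
\]
By the Markov property, the variable
\[
 Y_n'=-t\sum_{k=0}^{n-1}s(X_k,X_{k+1})
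 +\sinh t\sum_{k=0}^{n-1}\big(b(X_k)-i\big)
\]
satisfies $\ev_ye^{Y'_n}\le1$ for every $y$. As $s$ is antisymmetric, the
value of $Y_n$ on a path equals the value of $Y_n'$ on the reversed path.
Reversibility now gives
\[
 w(o)\,\ev\big[e^{Y_n};X_n=y\big]=w(y)\,\ev_y\big[e^{Y_n'};X_n=o\big]
 \le w(y).
\]
Multiply by $f(y)$ and sum.
\end{proof}

To estimate $Y_n$, set
\[
 Z_n=\sum_{k=0}^{n-1}\big(b(X_k)-i\big),\qquad
 M_n=\sum_{k=0}^{n-1}\big(s(X_k,X_{k+1})-b(X_k)\big).
\]
Then $M_n$ is a martingale with increments bounded by $2$, and
\begin{equation}\label{decomp}
 Y_n=h(i)n+(t+\sinh t)Z_n+tM_n+\big(b(X_n)-b(o)\big)\sinh t .
\end{equation}
So we have to show that $Z_n$ is unlikely to be very negative. The main
obstacle is the time spent in large islands.

For $D\ge1$ let $\zeta=\zeta_D=\inf\{k\ge0:w(X_k)>D\}$, and let
\[
 \Gamma(x,y)=w(y)^{-1}\,\ev_x\#\{k<\zeta:X_k=y\}
\]
be the Green function of the walk killed at $\zeta$. It is symmetric, and
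it is finite by Lemma \ref{ocean}. The factor $1/D$ in the following bound
is needed to reach the exact threshold in Theorem \ref{main}.

\begin{lem}\label{green}
If $m\ge5$ and every path from $x$ to $y$ has cost at least $mD$, then
\[
 \Gamma(x,y)\le\frac{\rho^{m-5}}{(1-\rho)D}.
\]
\end{lem}

\begin{proof}
For a finite set $F$ let
\[
 \psi_F(z)=\sum_{z'\in F}\Gamma(z,z')w(z')=\ev_z\#\{k<\zeta:X_k\in F\}.
\]
This function vanishes at vertices of weight greater than $D$. We claim
that if $\psi_F(z)>0$, then some self-avoiding path from $z$ to $F$ stays
in $\{\psi_F\ge\psi_F(z)\}$. Otherwise the component of $z$ in this set
misses $F$. If $\tau$ is the exit time of that component, the strong
Markov property gives
$\psi_F(z)=\ev_z[\psi_F(X_\tau);\tau<\infty]<\psi_F(z)$, a contradiction.

Assume that $\Gamma(x,y)>0$. The claim with $F=\{x\}$ gives a
self-avoiding path from $y$ to $x$ on which
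$\Gamma(x,\cdot)\ge\Gamma(x,y)$. Its vertices have weight at most $D$. Let
$F_1$ be the set of ocean vertices in its shortest initial segment of cost
at least $D$. Then $D\le|F_1|<2D$ and
$\psi_{F_1}(x)\ge|F_1|\,\Gamma(x,y)$.

The claim with $F=F_1$ gives a self-avoiding path from $x$ to $F_1$ on
which $\psi_{F_1}\ge\psi_{F_1}(x)$. Its cost is at least $(m-2)D$. Define
$F_2$ from this path in the same way. Then $D\le|F_2|<2D$ and
\[
 |F_1|\,|F_2|\,\Gamma(x,y)\le\sum_{z\in F_2}w(z)\psi_{F_1}(z).
\]
Every path from $F_2$ to $F_1$ has cost at least $(m-4)D$. If its vertices
have weight at most $D$, it therefore comprises at least $m-5$ steps of
the induced chain. By Lemma \ref{ocean}, the right side above is at most
\[
 \sum_{k\ge m-5}(\one_{F_2},Q^k\one_{F_1})
 \le\big(|F_1|\,|F_2|\big)^{1/2}\frac{\rho^{m-5}}{1-\rho}.
\]
Since $|F_1|,|F_2|\ge D$, the lemma follows.
\end{proof}

Given $\kappa>0$, call an island {\bf large} if its volume exceeds
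$\kappa D$. Let $R_n$ be the number of times $k<n\wedge\zeta$ at which
$X_k$ is in a large island.

\begin{lem}\label{large}
There is a $\kappa_0$ so that $\ev R_n\le Cne^{-c\kappa}$ for all
$n\ge1$, $D\ge1$ and $\kappa\ge\kappa_0$.
\end{lem}

\begin{proof}
Take $\kappa_0=\max\{12,\,2(w(o)+K)\}/\eta$. Let $S$ be a large island and
let $\tau_S$ be the hitting time of its territory. Lemma \ref{territory}
with $T=\{o\}$ shows that $\tau_S\ge1$. On the event
$\{\tau_S<n\wedge\zeta\}$, the vertex $X_{\tau_S-1}$ is outside the
territory and has weight at most $D$. So every path from $X_{\tau_S}$ to
$S$ has cost at least $\eta|S|/2-D\ge(\eta\kappa/2-1)D$.

Apply the strong Markov property at $\tau_S$, and Lemma \ref{green} with
$m=\eta\kappa/2-1\ge5$. The expected time spent in $S$ before
$n\wedge\zeta$ is at most
\[
 \pr(\tau_S<n\wedge\zeta)\,|S|\,\frac{\rho^{\eta\kappa/2-6}}{(1-\rho)D}.
\]
The set $\{X_k:k<n\wedge\zeta\}$ has volume at most $nD$. Unless it is
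empty, it is connected and contains $o$. By Lemma \ref{territory},
\[
 \sum_S|S|\,\one\{\tau_S<n\wedge\zeta\}\le2(nD+K)/\eta .
\]
Summing over large islands, we obtain
\[
 \ev R_n\le\frac{2(n+K)}{\eta(1-\rho)}\,\rho^{\eta\kappa/2-6}.\qedhere
\]
\end{proof}

\begin{pro}\label{key}
Let $G$ have edge weights at least $1$, and let $0<a<h(\aec(G))$. For all
$n\ge1$, all $D\ge1$ and all vertex sets $A$ with $|A|\le e^{an}$,
\[
 \pr(X_n\in A,\ \zeta_D\ge n)\le C\exp\big(-c\,(n/D^2)^{1/3}\big).
\]
\end{pro}

\begin{proof}
Choose $i<\aec(G)$ with $h(i)>a$, and put $\kappa=(n/D^2)^{1/3}$. By
increasing $C$ we may assume that $\kappa$, and hence $n$, exceeds any
given constant. By (\ref{decomp}) we can fix $\eps>0$ so small that
$Z_n\ge-3\eps n$ and $M_n\ge-\eps n$ together imply $Y_n\ge(a+\eps)n$.
Lemma \ref{reverse} with $f=\one_A$ and Azuma's inequality give
\[
 \pr\big(X_n\in A,\ Y_n\ge(a+\eps)n\big)\le e^{-\eps n}/w(o),\qquad
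 \pr(M_n<-\eps n)\le e^{-\eps^2n/8}.
\]
Since $\kappa\le n$, it remains to prove that
\begin{equation}\label{Zn}
 \pr(Z_n<-3\eps n,\ \zeta\ge n)\le Ce^{-c\kappa}.
\end{equation}

Let $v$ equal $0$ on the large islands and $u$ elsewhere. Outside the
large islands $v=u$ and $Pv\le Pu$, so $b+v-Pv\ge i$ there by Proposition
\ref{flow}(b). On a large island $v=Pv=0$, so $b+v-Pv\ge-1\ge i-2$.
Summing along the walk, we find that on $\{\zeta\ge n\}$,
\[
 Z_n\ \ge\ -2R_n-\sum_{k=0}^{n-1}(v-Pv)(X_k)\ \ge\ -2R_n-u(o)-N_n,
\]
where
\[
 N_n=\sum_{k=0}^{n-1}\big(v(X_{k+1})-Pv(X_k)\big).
\]
Here we used $v(X_n)\ge0$ and $v(o)\le u(o)$. We may assume that
$u(o)\le\eps n$. By Lemma \ref{large} and Markov's inequality,
$\pr(2R_n>\eps n)\le Ce^{-c\kappa}$.

Edge weights are at least $1$, so by Proposition \ref{flow}(c) the
function $v$ changes by at most $\kappa D$ along any edge. The martingale
$N_n$ thus has increments bounded by $2\kappa D$, and
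\[
 \pr(N_n>\eps n)\le\exp\Big(-\frac{\eps^2n}{8\kappa^2D^2}\Big)
 =e^{-\eps^2\kappa/8}.
\]
This proves (\ref{Zn}).
\end{proof}

\section{The sharp bound on the speed}\label{speed}

We now deduce the main theorem, and then give two examples which together
prove Theorem \ref{sharp}.

\begin{again}{\ref{main}}\mainth\end{again}

\begin{proof}
To show that $\liminf|X_n|/n\ge\delta$ a.s., it suffices to prove that
\begin{equation}\label{enough}
 \pr(|X_n|\le\delta n)=O\big((\log n)^{-2}\big).
\end{equation}
Indeed, for $q>1$ these probabilities are then summable along
$n_j=\lceil q^j\rceil$, so $|X_{n_j}|>\delta n_j$ for all large $j$ a.s.
Since $|X_n|$ changes by at most $1$ in a step, the lim inf speed is at
least $(\delta-(q-1))/q$ whenever $q-1<\delta$. Let $q\downarrow1$.

(i) Let $0<\delta<h(\aec(G))/\log g$, and choose $a$ with
$\delta\log g<a<h(\aec(G))$. For large $n$ we have
$|B_{\delta n}|\le e^{an}$. With $D=D(n)$, the event $\zeta_D\ge n$ is
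certain. Since $n/\phi(n)^2=(\log\log n)^3$, the hypothesis says that
$(n/D^2)^{1/3}/\log\log n\to\infty$. So Proposition \ref{key} with
$A=B_{\delta n}$ gives (\ref{enough}).

(ii) Fix $a\in(0,h(\aec(G)))$, and let $c$ be the constant of Proposition
\ref{key}. For fixed $\beta\in(0,1)$ we have
$\phi(\beta n)\sim\sqrt\beta\,\phi(n)$. Hence we can choose $\beta$ so
small that $D=D(\beta n)$ satisfies $c\,(n/D^2)^{1/3}\ge2\log\log n$ for
large $n$. Then choose $\delta\in(0,\beta/2)$ with
$\delta\log(2g)<\min\{a,\beta^2/8\}$. For large $n$ we have
$|B_{\delta n}|\le(2g)^{\delta n}\le e^{an}$, and so
\[
 \pr(|X_n|\le\delta n,\ \zeta_D\ge n)\le C(\log n)^{-2}.
\]
If $\zeta_D<n$, then $|X_k|>\beta n$ for some $k<n$. From such a vertex
the ball $B_{\delta n}$ is at distance at least $\beta n/2$. All vertex
weights are at least $1$, so the Markov property and (\ref{carne}) give
\[
 \pr(|X_n|\le\delta n,\ \zeta_D<n)\le2n\,|B_{\delta n}|\,e^{-\beta^2n/8}.
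\]
This is exponentially small, and (\ref{enough}) follows.
\end{proof}

\begin{eg}
Let $0<i<1$, $\lambda=(1+i)/(1-i)$ and $g\ge\lambda$. We construct the
graph of Theorem \ref{sharp}(i) by adding shortcuts, which the walk can
avoid, to a tree of growth rate $\lambda$.

Define a rooted tree $T_\lambda$ as follows. The root has one child,
joined to it by an edge of weight $a_1=1$. A vertex at level $k\ge1$ has
$\lfloor\lambda a_k\rfloor$ children, joined to it by edges of weight
$a_{k+1}=\lambda a_k/\lfloor\lambda a_k\rfloor$. Then $1\le a_k<2$, vertex
weights are less than $2(1+\lambda)$, and level $k$ has
$\nu_k=\lambda^{k-1}/a_k$ vertices. At each vertex $x$, the weight of the
edges to the children exceeds that of the edge to the parent by at least
$iw(x)$. Summing over a finite set shows that the Cheeger constant is at
least $i$. The level of the walk is a biased walk with drift $i$,
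reflected at $0$. It never returns to $0$ with probability $1-1/\lambda$,
and it spends expected time $1/i$ at each level $k\ge1$.

For each vertex at level $j^2$ choose one descendant at level $j^2+j$, and
let $L_j$ be the set of chosen vertices. By symmetry, the walk hits $L_j$
with probability at most
$\nu_{j^2}/(i\nu_{j^2+j})\le2\lambda^{-j}/i$. Let
$\alpha=\log\lambda/\log g\le1$ and $r_j=\lceil\alpha(j^2+j)\rceil$. Choose
$j_0\ge2$ so large that
$\sum_{j\ge j_0}2\lambda^{-j}/i<1-1/\lambda$, that the $r_j$ with
$j\ge j_0$ are distinct, and that for these $j$ level $r_j$ of the tree
$T_g$ has at least $\nu_{j^2}$ vertices. The last condition can be met
because this level has at least $\lambda^{j^2+j}/(2g)$ vertices.

Form $G$ from $T_\lambda$ and $T_g$ by identifying the roots, which become
$o$, and by identifying the vertices of each $L_j$, $j\ge j_0$, with
distinct vertices at level $r_j$ of $T_g$. This graph has
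$4(1+g)$-bounded geometry. The volume and the boundary of a set in $G$ are
the sums of the contributions from the two trees. Both trees have Cheeger
constant at least $i$, hence so does $G$.

The function equal to $\lceil\alpha k\rceil$ on level $k$ of $T_\lambda$,
and to $k$ on level $k$ of $T_g$, is well defined on $G$. It changes by at
most $1$ along an edge, so it is a lower bound for $|x|$. This gives
$|B_r|\le C(g^r+\lambda^{r/\alpha})=2Cg^r$. As $G$ contains $T_g$, its
growth rate is $g$. Conversely, a vertex of $T_\lambda$ at level
$k\in[j^2,(j+1)^2)$, $j\ge j_0$, is within distance $3j$ of $L_j$.
Its distance from $o$ is therefore $\alpha k+O(\sqrt k)$.

With positive probability the walk enters $T_\lambda$ and never meets an
identified vertex again. On this event
$|X_n|/n\to\alpha i=h(i)/\log g$ a.s. Finally, $\aec(G)\ge i$, and Theorem
\ref{main} rules out strict inequality. Note that $G$ is unweighted if
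$\lambda$ and $g$ are integers.
\end{eg}

\begin{eg}
For Theorem \ref{sharp}(ii) we attach pipes to a binary tree, as in the
examples of Vir\'ag (2000). A {\bf pipe} of length $\ell$ is a path of
$\ell$ edges of weight $1$, attached by one of its ends.

Let $j_0$ be large, and let $(\omega_j)_{j\ge j_0}$ be nondecreasing with
$1\le\omega_j\le\log j$. Put
\[
 D_j=\big\lceil\omega_j2^{j/2}(\log j)^{-3/2}\big\rceil,\qquad
 \kappa_j=\big\lfloor\tfrac14\log j\big\rfloor,\qquad
 \ell_j=\kappa_jD_j .
\]
Then $D_j$ is nondecreasing, $2\le\ell_j\le2^j$, and
\begin{equation}\label{ell}
 \frac{\omega_j^22^j}{64\log j}\le\ell_j^2\le\frac{\omega_j^22^j}{4\log j}.
\end{equation}
In the binary tree with root $o$, give the edges from level $k$ to level
$k+1$ weight $D_j$ if $2^j\le k<2^{j+1}$, and weight $1$ if $k<2^{j_0}$.
As in the previous example, this weighted tree has Cheeger constant at
least $1/3$. Call the levels $2^j+2m\kappa_j$, where $j\ge j_0$ and
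$0\le m<\lfloor2^{j-1}/\kappa_j\rfloor$, {\bf stages} of rank $j$. For
every vertex $x$ at a stage of rank $j$, choose a descendant $x^*$ that is
$\kappa_j$ levels below it, and attach a pipe of length $\ell_j$ to $x^*$.
The resulting graph has growth rate $2$. For $2^j\le r<2^{j+1}$ it
satisfies
\begin{equation}\label{Dr}
 D(r)\le3D_j+1\le7\omega_j\phi(r).
\end{equation}

The pipe at $x^*$ adds $2\ell_j$ to the volume. A connected set containing
$o$ and $x^*$ also contains the $\kappa_j$ vertices that follow $x$ on the
path to $x^*$. These have volume $3\ell_j$ in the tree, and different
pipes give disjoint sets of such vertices. So the volume of a finite
connected set $S\ni o$ is at most $5/3$ times the volume, measured in the
tree, of its part in the tree. Hence $|\partial S|\ge|S|/5$.

Consider the walk in a pipe of length $\ell\ge2$, with vertices labelled
$0,\ldots,\ell$ from the point of attachment, killed on reaching $0$. The
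function $\sin(\pi k/(2\ell))$ is at most $1$, and is an eigenfunction
with eigenvalue $\cos(\pi/(2\ell))$. So the walk started at $1$ survives
for $n$ steps with probability at least
\[
 \sin\frac{\pi}{2\ell}\,\cos^n\frac{\pi}{2\ell}\ \ge\ \ell^{-1}e^{-2n/\ell^2}.
\]

Let $n_j=\lfloor\ell_j^2(\log j)/6\rfloor$. By (\ref{ell}),
$n_j\ge\omega_j^22^j/400$. Suppose that the walk first reaches a given
stage of rank $j$ at $x$. Say that it is {\bf trapped} at this stage if it
then goes straight to $x^*$, steps into the pipe, and stays there for
$n_j$ further steps. This event is decided by the time the next stage is
reached. Given the past up to the arrival at $x$, its probability is at
least
\[
 3^{-\kappa_j}\cdot\frac1{4D_j}\cdot\frac1{\ell_j}\,e^{-2n_j/\ell_j^2}
 \ \ge\ \frac{j^{-2/3}}{4D_j\ell_j}.
\]
There are at least $2^{j-2}/\kappa_j$ stages of rank $j$. By (\ref{ell}),
these lower bounds add up to at least
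\[
 \frac{2^jj^{-2/3}}{16\,\ell_j^2}\ \ge\ \frac{j^{-2/3}}{4\log j},
\]
which is not summable in $j$. By L\'evy's conditional Borel--Cantelli
lemma, the walk is a.s.\ trapped infinitely often. Being trapped at rank
$j$ produces a time $n\ge n_j$ with $|X_n|\le3\cdot2^j$. Therefore
\begin{equation}\label{slow}
 \liminf|X_n|/n\le1200\big/\sup\nolimits_j\omega_j^2\qquad\text{a.s.}
\end{equation}

To obtain a simple unweighted graph $G'$, replace each edge of weight $m$
by $m$ parallel paths of length $2$. Distances double, so the growth rate
becomes $\sqrt2$, and (\ref{Dr}) still holds. If $S'\ni o$ is finite and
connected in $G'$, its set $S$ of old vertices is connected in the old
graph, $|S'|\le3|S|$, and $|\partial S'|\ge|\partial S|$. Thus
$\aec(G')\ge1/15$. The walk on $G'$, observed at even times and with
repetitions erased, is the old walk. Each old step takes at least two
units of time, so (\ref{slow}) also holds on $G'$.

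Taking $\omega_j$ equal to a large constant, with $j_0$ large enough,
gives the first graph in Theorem \ref{sharp}(ii). Letting
$\omega_j\to\infty$ so slowly that $7\omega_j\le\inf_{r\ge2^j}\omega(r)$
for large $j$ gives the second.
\end{eg}

\section{Graphs with arbitrary weights}\label{arbitrary}

Proposition \ref{flow} and Lemma \ref{reverse} place no restriction on the
weights, and they suffice for the last theorem.

\begin{again}{\ref{general}}\genth\end{again}

\begin{proof}
Fix $0<i<\aec(G)$. By local finiteness, each variable below takes finitely
many values at any fixed time. Proposition \ref{flow}(b) says that
$u(X_n)-Z_n$ is a supermartingale. Since $u\ge0$, we get
$\ev Z_n\ge-u(o)$, and (\ref{decomp}) gives
\begin{equation}\label{mean}
 \ev Y_n\ge h(i)n-C.
\end{equation}
Apply Lemma \ref{reverse} with $f(y)=p^n(o,y)/w(y)$, followed by Jensen's
inequality. This gives $H_n\ge\ev Y_n+\log w(o)$, and the entropy bound
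follows on letting $i\uparrow\aec(G)$.

Now let $g<\gamma<\infty$. Then $\sum_yw(y)\gamma^{-|y|}<\infty$, so Lemma
\ref{reverse} gives
\begin{equation}\label{expmom}
 \ev\exp\big(Y_n-|X_n|\log\gamma\big)\le C.
\end{equation}
By Jensen's inequality and (\ref{mean}),
$\ev|X_n|\log\gamma\ge h(i)n-C$. Letting $\gamma\downarrow g$ and
$i\uparrow\aec(G)$ proves the bound on the mean distance.

For the lim sup, fix $\eps>0$ and $m\ge1$, and let
$\tau=\inf\{n\ge m:Z_n>-\eps n\}$. The increments of $Z_n$ are bounded by
$2$, so $Z_\tau\le2m$ when $\tau$ is finite. For $n\ge m$, optional
stopping gives
\[
 u(o)\ \ge\ -\ev Z_{\tau\wedge n}\ \ge\ \eps n\,\pr(\tau>n)-2m.
\]
Hence $\tau<\infty$ a.s. As $\eps$ and $m$ are arbitrary,
$\limsup Z_n/n\ge0$ a.s. Since $M_n/n\to0$ a.s., (\ref{decomp}) shows that
$\limsup Y_n/n\ge h(i)$ a.s. By (\ref{expmom}) and the Borel--Cantelli
lemma, a.s.\ $|X_n|\log\gamma\ge Y_n-2\log n$ for all large $n$. Let
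$\gamma\downarrow g$ and $i\uparrow\aec(G)$ along sequences.
\end{proof}

\section*{References}
\def\labelenumi{[\arabic{enumi}]}
\begin{enumerate}
\item Angel, O., Nachmias, A. and Ray, G. (2016) Random walks on
stochastic hyperbolic half planar triangulations, {\it Random Structures
Algorithms} {\bf 49}, 213--234.
\item Benjamini, I., Lyons, R. and Schramm, O. (1999) Percolation
perturbations in potential theory and random walks, in {\it Random Walks
and Discrete Potential Theory (Cortona, 1997)}, 56--84. Cambridge Univ.
Press.
\item Benjamini, I., Paquette, E. and Pfeffer, J. (2018) Anchored
expansion, speed and the Poisson--Voronoi tessellation in symmetric
spaces, {\it Ann. Probab.} {\bf 46}, 1917--1956. See also
arXiv:1409.4312.
\item Carne, T. K. (1985) A transmutation formula for Markov chains,
{\it Bull. Sci. Math.} {\bf 109}, 399--405.
\item Chen, D. and Peres, Y. (2004) Anchored expansion, percolation and
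speed, with an appendix by G. Pete, {\it Ann. Probab.} {\bf 32},
2978--2995.
\item Delmotte, T. and Rau, C. (2015) A note on exit time for anchored
isoperimetry, {\it Ann. Fac. Sci. Toulouse Math.} {\bf 24}, 817--835.
Longer version at arXiv:0903.3892.
\item Gou\"ezel, S., Math\'eus, F. and Maucourant, F. (2015) Sharp lower
bounds for the asymptotic entropy of symmetric random walks, {\it Groups
Geom. Dyn.} {\bf 9}, 711--735.
\item Heydenreich, M., M\"uller, P. and Terveer, S. (2026) Return
probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics
of sparse Erd\H{o}s--R\'enyi random graphs, arXiv:2603.00344.
\item Lyons, R. and Peres, Y. (2016) {\it Probability on Trees and
Networks}, Cambridge Univ. Press.
\item Lyons, T. J. and Zheng, W. (1988) A crossing estimate for the
canonical process on a Dirichlet space and a tightness result,
{\it Ast\'erisque} {\bf 157--158}, 249--271.
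\item Mohar, B. (1988) Isoperimetric inequalities, growth, and the
spectrum of graphs, {\it Linear Algebra Appl.} {\bf 103}, 119--131.
\item Mosolov, P. P. and Miasnikov, V. P. (1965) Variational methods in
the theory of the fluidity of a viscous-plastic medium, {\it J. Appl.
Math. Mech.} {\bf 29}, 545--577.
\item Peyre, R. (2008) A probabilistic approach to Carne's bound,
{\it Potential Anal.} {\bf 29}, 17--36.
\item Thomassen, C. (1992) Isoperimetric inequalities and transient
random walks on graphs, {\it Ann. Probab.} {\bf 20}, 1592--1600.
\item Varopoulos, N. Th. (1985) Long range estimates for Markov chains,
{\it Bull. Sci. Math.} {\bf 109}, 225--252.
\item Vir\'ag, B. (2000) Anchored expansion and random walk, {\it Geom.
Funct. Anal.} {\bf 10}, 1588--1605.
\end{enumerate}

\end{document}
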